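\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\complexes}{\mathbb{C}}
\newcommand{\iso}{\cong}
\newcommand{\imp}{\ \Rightarrow\ }
\newcommand{\demph}[1]{\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}

\title{Objects as Complex Numbers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fiore and Leinster proved that, under mild hypotheses, an equation that
follows from $x = p(x)$ with the help of subtraction also follows without it.
This is why calculations with complex numbers can yield isomorphisms between
objects of categories.  We give a short proof of their theorem.  If $t = p(t)$,
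then identifying $a$ with $b$ whenever $t + a = t + b$ turns the polynomials in
$t$ into a ring, and the theorem follows by one cancellation in that ring.
\end{abstract}

\paragraph*{}

Here is a way to see that seven trees are as good as one (compare
Blass~\cite{Blass}).  The set $T$ of planar binary rooted trees satisfies
$T \iso 1 + T^2$.  Substituting this into one factor of $T^2$ gives
\[
T \iso T + (1 + T^3),
\]
so $T$ absorbs $1 + T^3$.  Multiplying by $T$, we find that $T^2$ absorbs
$T(1 + T^3)$; hence so does $T$, which has $T^2$ as a summand.  Continuing in
this way, $T$ absorbs every multiple of $1 + T^3$ by a polynomial in $T$.  Now
apply $T^n \iso T^{n-1} + T^{n+1}$ for $n = 7, 6, \ldots, 2$ in turn:
\[
T^7 \iso T + T^3 + T^4 + \cdots + T^8
    \iso T + (T^3 + T^4 + T^5)(1 + T^3)
    \iso T.
\]
As long as a spare copy of $T$ is at hand, $T^3$ behaves like $-1$, just as
$t^3$ does for the complex solutions of $t = 1 + t^2$.

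The purpose of this note is to show that the same idea proves the whole of the
main theorem of Fiore and Leinster~\cite{FL}:
\begin{quote} \itshape
  Let $p$, $q_1$ and $q_2$ be polynomials over $\nat$, where $p$ has non-zero
  constant term and degree at least two, and $q_1$ and $q_2$ are non-constant.
  If the implication
  \[
  t = p(t) \imp q_1(t) = q_2(t)
  \]
  is valid in all rings, then it is valid in all rigs (semirings).
\end{quote}
When $p(x) - x$ is primitive and has distinct roots, it is enough to test the
implication on complex numbers.  The conclusion applies in particular to the
isomorphism classes of objects in a category with a suitable sum and product.

The isomorphism $T^7 \iso T$ was noticed by Lawvere~\cite{Lawvere} and studied
by Blass~\cite{Blass}, who showed that any positive power of $T$ serves as a
`catalyst' for inserting or deleting $T^k + T^{k+3}$.  Fiore and Leinster's
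proof of the general theorem has three stages.  They convert the
ring-theoretic hypothesis into an equation $q_1 + s = q_2 + s$ in the rig
$\nat[x]/(x = p(x))$.  They show that in any commutative semigroup the `high'
elements, those having every element as a summand, form a group if there are
any; this was prompted by a result of Schanuel's (see~\cite[Section~3]{FL}).
Finally they show that all non-constant polynomials are high, so that $s$ can
be cancelled.  Their companion paper~\cite{GINT} treats the single case
$p(x) = 1 + x + x^2$ directly, with $x^2$ in the role of $-1$.  It also
describes the related work of Gates~\cite{Gates} on distributive categories and
of Fiore~\cite{Fiore} on the word problem, where $p$ may be linear.

The plan here is to dispense with all three stages by building a ring to which
the hypothesis can be applied as it stands.  Sections~\ref{sec:rings}
and~\ref{sec:rigs} contain only definitions and standard facts.  In
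Section~\ref{sec:origin} we take a solution $t$ of $t = p(t)$, call $a$ and $b$
equivalent when $t + a = t + b$, and check that the equivalence classes form a
ring.  Section~\ref{sec:main} deduces the theorem.

The closest precedents are Blass's catalysts and the substitute for $-1$
in~\cite[Proposition~1]{GINT}, each of which concerns one particular $p$.  The
inequalities of Lemma~\ref{lemma:summands} are, in essence, the easiest of
those in~\cite[Section~4]{FL}.  The equivalence relation is familiar in
semigroup theory, where it is used to construct Sch\"utzenberger groups
(see~\cite[Chapter~I]{Grillet}).  What this note adds is the observation that
the relation respects multiplication too, and that this suffices for the
theorem.  No result from these sources is assumed.

\section{Rings}
\label{sec:rings}

Rings have a multiplicative identity, and the zero ring is allowed.

\begin{defn}
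Let $p, q_1, q_2 \in \nat[x]$.  The implication
\[
x = p(x) \imp q_1(x) = q_2(x)
\]
holds \demph{ring-theoretically} if $q_1(t) = q_2(t)$ whenever $t$ is an
element of a ring and $t = p(t)$.
\end{defn}

This is equivalent to asking that $p - x$ divide $q_1 - q_2$ in
$\integers[x]$: for one direction substitute $t$ for $x$, and for the other
use the ring $\integers[x]/(p - x)$.

The passage from complex numbers to rings is routine, and we make it as
in~\cite[Proposition~1.2]{FL}.  A polynomial over $\integers$ is
\demph{primitive} if no prime divides all of its coefficients.

\begin{propn} \label{propn:complex}
Let $p, q_1, q_2 \in \nat[x]$.  If $p - x$ is primitive, and each of its
complex roots is simple and is a root of $q_1 - q_2$, then
$x = p(x) \imp q_1(x) = q_2(x)$ ring-theoretically.
\end{propn}

\begin{proof}
The condition on roots shows that $p - x$ divides $q_1 - q_2$ in
$\complexes[x]$, and long division shows that the quotient lies in $\rat[x]$.
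By Gauss's Lemma, a primitive polynomial that divides an integer polynomial in
$\rat[x]$ also divides it in $\integers[x]$.
\end{proof}

\section{Rigs}
\label{sec:rigs}

A \demph{rig} is a set with a commutative monoid structure $(+, 0)$ and a
monoid structure $(\cdot, 1)$, such that multiplication on either side by any
element preserves $+$ and $0$.  A ring is thus a rig in which every element
has an additive inverse.  A \demph{congruence} is an equivalence relation that
respects sums and products; its equivalence classes again form a rig.

\begin{defn}
Let $p, q_1, q_2 \in \nat[x]$.  The implication
\[
x = p(x) \imp q_1(x) = q_2(x)
\]
holds \demph{rig-theoretically} if $q_1(t) = q_2(t)$ whenever $t$ is an
element of a rig and $t = p(t)$.
\end{defn}

A \demph{rig category} has a symmetric monoidal structure $\oplus$ and a
monoidal structure $\otimes$ that distributes coherently over
it~\cite{Laplaza}.  Sets, with disjoint union and cartesian product, are an
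example.  The isomorphism classes of objects of a rig category form a (possibly
large) rig, so a rig-theoretic implication gives
\[
T \iso p(T) \imp q_1(T) \iso q_2(T)
\]
for every object $T$ of every rig category.

For elements $a$ and $b$ of a rig, write $a \leq b$ if $a$ is a
\demph{summand} of $b$, that is, if $b = a + c$ for some $c$ in the rig.  This
relation is reflexive and transitive, and it is preserved when both sides are
added to, or multiplied by, the same element.

\section{Moving the origin}
\label{sec:origin}

In this section, $p \in \nat[x]$ has non-zero constant term and degree
$d \geq 2$, and $t$ is an element of a rig $A$ satisfying $t = p(t)$.  We
assume that $t$ \demph{generates} $A$, meaning that every element of $A$ is a
finite sum of the powers $1, t, t^2, \ldots$, with repetitions allowed.  In
particular, $A$ is commutative.

\begin{lemma} \label{lemma:summands}
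We have $t^2 \leq t$ and $t + 1 \leq t$, and $t \leq q(t)$ for every
non-constant $q \in \nat[x]$.
\end{lemma}

\begin{proof}
Multiplying $1 \leq p(t) = t$ by powers of $t$ gives
$1 \leq t \leq t^2 \leq \cdots$.  Hence $t \leq t^{\deg q} \leq q(t)$, and the
other two assertions follow from
\[
1 + t \ \leq\ 1 + t^2 \ \leq\ 1 + t^d \ \leq\ p(t) \ =\ t. \qedhere
\]
\end{proof}

Now regard $t$ as the origin, and compare two elements by where they move it:
\[
a \sim b \iff t + a = t + b.
\]

\begin{propn} \label{propn:ring}
The relation $\sim$ is a congruence on $A$, and $A/{\sim}$ is a ring.
\end{propn}

\begin{proof}
Plainly $\sim$ is an equivalence relation and respects sums.  By
Lemma~\ref{lemma:summands} there are $u, v \in A$ with
\[
t + 1 + u = t, \qquad t^2 + v = t.
\]
Suppose that $t + a = t + b$.  Multiplying by $t$ and adding $v$ gives
$t + ta = t + tb$.  So $a \sim b$ implies $ta \sim tb$, and therefore
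$ca \sim cb$ for every $c \in A$, since $c$ is a sum of powers of $t$.  Thus
$\sim$ is a congruence.  Finally $1 + u \sim 0$, so $a + ua \sim 0$ for every
$a \in A$.
\end{proof}

\section{The Main Theorem}
\label{sec:main}

We can now prove both forms of the theorem \cite[Theorems~5.1 and~5.2]{FL}.

\begin{thm}[Fiore and Leinster] \label{thm:ring}
Let $p \in \nat[x]$ have non-zero constant term and degree at least two, and
let $q_1, q_2 \in \nat[x]$ be non-constant.  If the implication
\[
x = p(x) \imp q_1(x) = q_2(x)
\]
holds ring-theoretically, then it holds rig-theoretically.
\end{thm}

\begin{proof}
Let $t$ be an element of a rig with $t = p(t)$, and let $A$ be the sub-rig
that it generates.  By Lemma~\ref{lemma:summands}, $q_i(t) = t + r_i$ for some
$r_1, r_2 \in A$.  The class of $t$ solves $x = p(x)$ in the ring $A/{\sim}$ of
Proposition~\ref{propn:ring}, so $t + r_1 \sim t + r_2$ by hypothesis.
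Cancelling $t$ in that ring gives $r_1 \sim r_2$.  By the definition of
$\sim$, this says that $q_1(t) = q_2(t)$.
\end{proof}

\begin{thm}[Fiore and Leinster] \label{thm:complex}
Let $p \in \nat[x]$ have non-zero constant term and degree at least two, and
let $q_1, q_2 \in \nat[x]$ be non-constant.  If $p - x$ is primitive, and each
of its complex roots is simple and is a root of $q_1 - q_2$, then
$x = p(x) \imp q_1(x) = q_2(x)$ rig-theoretically.
\end{thm}

\begin{proof}
Proposition~\ref{propn:complex} supplies the hypothesis of
Theorem~\ref{thm:ring}.
\end{proof}

This completes the proof.  Like the original, it can be unwound to give
explicit isomorphisms.  Write $q_1 - q_2 = (f - g)(p - x)$ with
$f, g \in \nat[x]$, so that $q_1 + fx + gp = q_2 + fp + gx$, and put
$s = (f(t) + g(t))\,t$.  Then $q_1(t) + s = q_2(t) + s$.  Also $s + us \sim 0$
and $t \leq q_i(t)$, so
\[
q_1(t) = q_1(t) + s + us = q_2(t) + s + us = q_2(t).
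\]
(For $p(x) = 1 + x + x^2$ this calculation appears in~\cite{GINT}.)  Each
equality comes from a specified finite sequence of uses of $t = p(t)$ and the
rig axioms.  In a rig category, the same sequence turns a given isomorphism
$T \iso p(T)$ into an isomorphism $q_1(T) \iso q_2(T)$.

\begin{examples}
The element $u$ that stands in for $-1$ is easy to find.
\begin{enumerate}
\item For $p(x) = 1 + x^2$ we can take $u = t^3$.  The proof of
  Theorem~\ref{thm:ring} for $q_1 = x^7$ and $q_2 = x$, with
  $r_1 = (t^3 + t^4 + t^5)(1 + t^3)$ and $r_2 = 0$, then amounts to our opening
  argument.

\item For $p(x) = 1 + x + x^n$ with $n \geq 2$ we can take $u = t^n$.  The
  class of $t$ in $A/{\sim}$ is an $n$th root of $-1$, and we recover the
  implication $T \iso 1 + T + T^n \imp T^{2n+1} \iso T$ of~\cite{FL}.

\item In general, the proof of Lemma~\ref{lemma:summands} gives
  $t = 1 + t^2 + w$ for some $w \in A$.  Substituting this into one factor of
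  $t^2$ shows that we can take $u = t^3 + tw + w$.
\end{enumerate}
\end{examples}

Lastly, the counterexamples by which Fiore and Leinster showed their hypotheses
to be necessary can each be traced to Lemma~\ref{lemma:summands}.  The
following three implications all hold ring-theoretically.  The implication
$x = x + x^2 \imp x^2 = x^3$ fails for the class $t$ of $x$ in the rig obtained
from $\nat[x]$ by identifying polynomials whose lowest terms have the same
degree; there $t + 1 \not\leq t$.  The implication $x = 1 + x \imp x = x^2$
fails for the class $t$ of $x$ when we instead identify polynomials of the same
degree; there $t^2 \not\leq t$.  And $x = 1 + x^2 \imp x^6 = 1$ fails for the
cardinal $t = \aleph_0$; there $t \not\leq 1$, so the right-hand side has no
spare copy of $t$ to work with.

\end{document}
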